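\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{mathpazo}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\begin{document}

\title[A short proof of persistence]
{Weakly Normally Hyperbolic Invariant Tori:\\ A Short Proof of Persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{invariant tori, normal hyperbolicity, stroboscopic map, averaging theory}
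\subjclass[2020]{34C29, 34C45, 37D10}

\begin{abstract}
We give a short proof of the theorem of Novaes and Pereira on the persistence of
attracting weakly normally hyperbolic invariant tori under time-periodic
perturbations. Over a suitable whole number of periods, the flow of the extended
system is a regular perturbation of one fixed diffeomorphism, and so it preserves
a torus. Normal contraction then forces the vector field to be tangent to that
torus. The argument needs no continuation, no Lyapunov type numbers, no
uniqueness statement, and no invariant manifold theorem for singular families.
It relies only on the classical persistence theorem for diffeomorphisms, and a
proof of the required case is included.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Attracting invariant tori organize the long-term behavior of many oscillatory
systems, and averaging is one of the few analytical ways of finding them. It
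leads to equations whose attraction fades together with the perturbation, so
that the persistence theorems of Fenichel \cite{Fen} and of Hirsch, Pugh, and
Shub \cite{HPS} do not apply as they stand. This is the problem of weak normal
hyperbolicity.

Kopell \cite{Kop} approached it by continuation in an auxiliary parameter.
Chicone and Liu \cite{CL} found a gap in that argument and completed it for a
family built on a planar limit cycle. Their result was extended by Pereira,
Novaes, and C\^andido \cite{PNC}, and their system was also studied by Yang
\cite{Yang}, through inequalities imposed directly on the vector field. Recently,
Novaes and Pereira \cite{NP} treated tori of every dimension. They obtain the
torus from a theorem of Henry \cite[Theorem 9.1.1]{Henry} on non-autonomous
equations, and then prove its normal hyperbolicity by estimating Lyapunov type
numbers along a two-parameter family. Non-autonomous perturbations are also
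within the scope of Eldering's theory of noncompact invariant manifolds
\cite{Eld}.

To see the obstacle, take $\dot x=\e^\ell f(x)+\e^{\ell+1}h(t,x,\e)$, with $h$
periodic in $t$. In the slow time $s=\e^\ell t$, the perturbation of $f$ is
$\e h(s/\e^\ell,x,\e)$. If $s$ is now made a phase variable, the derivative
$\e^{1-\ell}\p_t h$ enters the linearization, and it is not small.

We do not make $s$ a phase variable. The solution that starts at phase $\tau$
satisfies
\begin{equation}\label{eq:slow}
  \frac{dy}{ds}=f(y)+\e\,h\Big(\tau+\frac{s}{\e^\ell},\,y,\,\e\Big).
\end{equation}
To differentiate it with respect to its initial data, one needs only the
derivatives of the perturbation in $\tau$ and $y$, and these are
$\mathcal{O}(\e)$. Thus the map that advances solutions by a bounded amount of
slow time, and by a whole number of periods, is a \emph{regular} perturbation of
a fixed map. The purpose of this paper is to deduce the main theorem of
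\cite{NP} from this observation.

\subsection{Persistence of weakly normally hyperbolic $d$-tori}
The result to be proved is \cite[Theorem A]{NP}. Normal hyperbolicity is meant in
the absolute sense used there, which is recalled in Section~\ref{sec:NH}.

\begin{mtheorem}[Novaes--Pereira]\label{thm:A}
Let $\ell,n,r,r_H,d$ be positive integers with $r\geq3$, $r_H\leq r$, and $d<n$.
Let $U\subset\R^n$ be open and bounded, let $\e_0>0$, and let $f:U\to\R^n$ and
$h:\R\times U\times(-\e_0,\e_0)\to\R^n$ be of class $C^r$. Suppose that
\begin{enumerate}[label=$(H.\arabic*)$]
\item\label{H1} $h$ is $T$-periodic in its first argument, for some $T>0$;
\item\label{H2} $\dot z=f(z)$ has an attracting $r_H$-normally hyperbolic
invariant $d$-torus $\cT_0^d$, which is of class $C^3$ and has trivial normal
bundle.
\end{enumerate}
Write $\cc^1=\R/T\Z$, and let $A:\R^d\to\R^n$ induce a $C^3$ embedding of
$\mathbb{T}^d=\R^d/\Z^d$ onto $\cT_0^d$. Then, for all sufficiently small $\e>0$,
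the system
\begin{equation}\label{eq:ext}
  \dot\tau=1,\qquad \dot x=\e^\ell f(x)+\e^{\ell+1}h(\tau,x,\e),
  \qquad(\tau,x)\in\cc^1\times U,
\end{equation}
has an attracting $r_H$-normally hyperbolic invariant $(d+1)$-torus
$\cT_\e^{d+1}$ with trivial normal bundle. Moreover:
\begin{enumerate}[label=$(\roman*)$]
\item\label{i1} $\cT_\e^{d+1}$ is a $C^{r_H}$ submanifold;
\item\label{i2} $\cT_\e^{d+1}=\{(\tau\bmod T,\cF_\e(\tau,\theta)):
(\tau,\theta)\in\R\times\R^d\}$ for a $C^1$ map $\cF_\e:\R\times\R^d\to\R^n$;
\item\label{i3} $\cF_\e$ has period $T$ in $\tau$ and period $1$ in every
component of $\theta$;
\item\label{i4} $\cF_\e(\tau,\theta)-A(\theta)$ tends to $0$ in the $C^1$ norm as
$\e\to0^+$;
\item\label{i5} $\cT_\e^{d+1}\to\cc^1\times\cT_0^d$ in the $C^1$ topology as
$\e\to0^+$.
\end{enumerate}
\end{mtheorem}

The averaging principle and the applications to polynomial systems in \cite{NP}
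are derived there from Theorem~\ref{thm:A}, and we do not repeat them. Two
remarks concern the scope and the sources of our argument.

\begin{remark}
Sections~\ref{sec:NH}--\ref{sec:proofA} apply equally when $r\geq1$ and
$\cT_0^d$ is replaced by any compact connected $C^1$ invariant manifold $M$ that
is attracting and $r_H$-normally hyperbolic, whatever its normal bundle. With $A$
replaced by the inclusion of $M$, they give an attracting $r_H$-normally
hyperbolic invariant manifold of class $C^{r_H}$ that converges to
$\cc^1\times M$ in the $C^1$ topology. This extension uses Theorem~\ref{thm:reg}
below in its general published form.
\end{remark}

\begin{remark}
The tools are classical, and the contribution is the reduction of
Theorem~\ref{thm:A} to them. Comparing a high iterate of a near-identity map with
a time map of a flow is a familiar device in averaging and in numerical dynamics
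(see, e.g., \cite[Chapter 6]{SVM} and \cite{Li}). Invariance is usually
transferred from a time map to its flow by uniqueness \cite{HPS}, and
Lemma~\ref{lem:flow} is an infinitesimal form of that argument. Gr\"onwall
estimates over a finite time and submultiplicativity are also used in
\cite[Section 3.1]{NP}.
\end{remark}

\subsection{Structure of the paper}
Section~\ref{sec:NH} fixes the definitions and shows that invariance and normal
hyperbolicity can both be read off a single time map. Section~\ref{sec:strobo}
selects that time map, and Section~\ref{sec:reg} states the classical persistence
theorem. Theorem~\ref{thm:A} is proved in Section~\ref{sec:proofA}. So that it
depends on no quoted result about invariant manifolds, Section~\ref{sec:graph}
proves the classical theorem in the case we use. A reader who knows that theorem
may stop after Section~\ref{sec:proofA}.

\section{Normal hyperbolicity for flows and maps}\label{sec:NH}

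Give $\cE=\cc^1\times\R^n$ the flat metric and identify its tangent spaces with
$\R^{n+1}$. Throughout, $M$ is a compact connected $C^1$ submanifold, without
boundary, of $\R^n$ or $\cE$, and $\Pi_p$ is the orthogonal projection onto its
normal space $N_p$ at $p$. For a $C^1$ diffeomorphism $G$ defined near $M$ with
$G(M)=M$, put
\[
  \alpha(G,M)=\max_{p\in M}\big\|DG(p)|_{T_pM}\big\|,\qquad
  \beta(G,M)=\max_{p\in M}\big\|\Pi_{G(p)}DG(p)|_{N_p}\big\|.
\]
Because $DG$ preserves $TM$, we have
\begin{equation}\label{eq:proj}
  \Pi_{G(p)}DG(p)=\Pi_{G(p)}DG(p)\,\Pi_p,
\end{equation}
and both $\alpha$ and $\beta$ are submultiplicative under composition. In this
notation, \cite[Definition 1]{NP} reads as follows.

\begin{definition}\label{def:NH}
An invariant manifold $M$ of a flow $\phi_t$ is \textbf{attracting and
$k$-normally hyperbolic} if there are $K>1$ and $\rho_N>k\rho_M>0$ such that
\[
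  \alpha(\phi_t,M)\leq Ke^{\rho_M|t|}\quad(t\in\R),\qquad
  \beta(\phi_t,M)\leq Ke^{-\rho_Nt}\quad(t\geq0).
\]
\end{definition}

Such a manifold is asymptotically stable. Indeed, fix $t>0$ with
$\beta(\phi_t,M)<1/2$. Expanding $\phi_t$ to first order at a point of $M$
nearest to $p$ gives $\dist(\phi_t(p),M)\leq\frac12\dist(p,M)$ for all $p$ close
to $M$.

For a single map, we use the following notion.

\begin{definition}\label{def:type}
Let $0<\lambda<1<\mu$. The pair $(G,M)$ has \textbf{type} $(\lambda,\mu)$ if
\[
  G(M)=M,\qquad \alpha(G,M)<\mu,\qquad \alpha(G^{-1},M)<\mu,\qquad
  \beta(G,M)<\lambda.
\]
\end{definition}

\subsection{Verifying invariance and normal hyperbolicity}
In the next lemma, $M$ is not assumed to be invariant under the flow.

\begin{lemma}\label{lem:flow}
Let $\Phi_t$ be the flow of a complete $C^1$ vector field $X$ on $\cE$. Suppose
that, for some $L>0$, the pair $(\Phi_L,M)$ has type $(\lambda,\mu)$ with
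$\lambda\mu^k<1$. Then $M$ is invariant under the flow, and it is attracting and
$k$-normally hyperbolic.
\end{lemma}

\begin{proof}
A flow preserves its own vector field: $X(\Phi_L(p))=D\Phi_L(p)X(p)$. By
\eqref{eq:proj}, the continuous function $u(p)=\|\Pi_pX(p)\|$ on $M$ therefore
satisfies
\[
  u(\Phi_L(p))\leq\lambda\,u(p).
\]
Since $\Phi_L(M)=M$, this gives $\max u\leq\lambda\max u$. Hence $u=0$, that is,
$X$ is tangent to $M$. By Peano's theorem in the charts of $M$ and uniqueness of
solutions in $\cE$, the set of times at which a given orbit lies in $M$ is open.
It is also closed, so $M$ is invariant.

Let $C\geq1$ bound $\|D\Phi_s(p)\|$ for $s\in[0,L]$ and $p\in M$. Write $t=jL+s$
with $j\in\Z$ and $s\in[0,L)$. Submultiplicativity yields
\begin{align*}
  \alpha(\Phi_t,M)&\leq C\mu^{|j|}\leq C\mu\,\mu^{|t|/L} &&(t\in\R),\\
  \beta(\Phi_t,M)&\leq C\lambda^{j}\leq C\lambda^{-1}\lambda^{t/L} &&(t\geq0).
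\end{align*}
Take $K=C\mu/\lambda$, $\rho_M=(\ln\mu)/L$, and $\rho_N=-(\ln\lambda)/L$. The
inequality $\rho_N>k\rho_M$ is exactly $\lambda\mu^k<1$.
\end{proof}

\section{The stroboscopic map: a general result}\label{sec:strobo}

We now make precise the observation that follows \eqref{eq:slow}. In this
section, $f$ and $h$ are $C^1$, are defined for all $x\in\R^n$, and vanish for
$x$ outside a fixed compact set, and $h$ satisfies \ref{H1}. Let $\phi_s$ be the
flow of $f$ on $\R^n$ and $\Phi^\e_t$ the flow of \eqref{eq:ext} on $\cE$. Both
are complete.

\begin{lemma}\label{lem:strobo}
Fix $S>0$, and let $L_\e$ be the smallest integer multiple of $T$ with
$\e^\ell L_\e\geq S$. As $\e\to0^+$, the maps $G_\e:=\Phi^\e_{L_\e}$ converge to
\[
  G_0(\tau,x):=(\tau,\phi_S(x))
\]
uniformly on $\cE$, together with their first derivatives.
\end{lemma}

\begin{proof}
Let $y(s)=y(s;\tau,x,\e)$ solve \eqref{eq:slow} with $y(0)=x$, and put
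$S_\e=\e^\ell L_\e$. Since $L_\e\in T\Z$,
\[
  G_\e(\tau,x)=(\tau,\,y(S_\e)),\qquad S\leq S_\e<S+\e^\ell T.
\]
By periodicity and compactness of the support, some constant $C$ bounds $Df$,
$h$, $\p_th$, and $\p_xh$ for $0<\e\leq\e_0/2$. All estimates below are uniform
in $(\tau,x)\in\cE$ and $s\in[0,S+1]$.

Gr\"onwall's inequality gives $\|y(s)-\phi_s(x)\|\leq\e Cse^{Cs}$. The
$n\times(n+1)$ matrices $J=\p y/\p(\tau,x)$ and $J_0=[\,0\mid D\phi_s(x)\,]$
agree at $s=0$ and satisfy
\[
  J'=Df(y)\,J+\e\big(\p_xh\,J+[\,\p_th\mid0\,]\big),\qquad
  J_0'=Df(\phi_s(x))\,J_0,
\]
where the derivatives of $h$ are evaluated at $(\tau+s/\e^\ell,y,\e)$. In
particular $J$ is bounded, and
\[
  (J-J_0)'=Df(\phi_s(x))\,(J-J_0)+\big(Df(y)-Df(\phi_s(x))\big)J+\mathcal{O}(\e).
\]
The last two terms tend to zero, as $Df$ is uniformly continuous. A second use of
Gr\"onwall's inequality gives $J-J_0\to0$. Finally, $\phi_{S_\e}\to\phi_S$ and
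$D\phi_{S_\e}\to D\phi_S$ uniformly, because $\p_s\phi_s$ and $\p_sD\phi_s$ are
bounded.
\end{proof}

\section{Invariant manifolds in regular families of diffeomorphisms}\label{sec:reg}

Lemma~\ref{lem:strobo} places us in the setting of the classical persistence
theorem, in which one diffeomorphism with fixed rates undergoes a $C^1$-small
perturbation. We need only existence and smoothness, and only in the attracting
case.

\begin{theorem}[{\cite[Theorem 4.1]{HPS}; see also \cite[Section 2]{BB}}]\label{thm:reg}
Let $k\geq1$ be an integer, and let $G_\e$, for small $\e\geq0$, be $C^k$
diffeomorphisms of $\cE$ such that $G_\e\to G_0$ in the $C^1$ topology as
$\e\to0^+$. Suppose that $(G_0,M_0)$ has type $(\lambda,\mu)$ with
$\lambda\mu^k<1$. Then, for all sufficiently small $\e>0$, there is a $C^1$
embedding $\iota_\e:M_0\to\cE$ such that:
\begin{enumerate}[label=(\alph*)]
\item $M_\e:=\iota_\e(M_0)$ is a $C^k$ submanifold and $G_\e(M_\e)=M_\e$;
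\item $\iota_\e$ converges in the $C^1$ topology to the inclusion of $M_0$ as
$\e\to0^+$.
\end{enumerate}
\end{theorem}

The references express the hypothesis through a $DG_0$-invariant complement of
$TM_0$. Since $\lambda\mu<1$, the contraction principle provides one as the graph
of a bundle map $N\to TM_0$. In the norm $\|\Pi v\|$ on this complement, $DG_0$
has norm at most $\beta(G_0,M_0)$. The direct proof in Section~\ref{sec:graph}
does not need this translation.

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proofA}

There are three steps. We choose $S$ so that Theorem~\ref{thm:reg} applies to the
maps of Lemma~\ref{lem:strobo}, we pass to the flow by Lemma~\ref{lem:flow}, and
we parametrize the resulting torus.

\subsection{The setting}
Multiply $f$ and $h$ by a smooth function of $x$ that has compact support in $U$
and equals $1$ on an open neighborhood $V$ of $\cT_0^d$, and extend them by zero.
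The tori constructed below lie in $\cc^1\times V$ for small $\e$, so this does
not affect the conclusions. Section~\ref{sec:strobo} now applies.

Let $k=r_H$, and let $K,\rho_M,\rho_N$ be the constants of
Definition~\ref{def:NH} for $\cT_0^d$. Fix $S>0$ so large that
$\mu:=2Ke^{\rho_MS}$ and $\lambda:=2Ke^{-\rho_NS}$ satisfy
\[
  \lambda\mu^k=(2K)^{k+1}e^{-(\rho_N-k\rho_M)S}<1.
\]
Take $L_\e$, $G_\e$, and $G_0$ from Lemma~\ref{lem:strobo}, and put
$M_0=\cc^1\times\cT_0^d$. As $G_0$ is the product of the identity of $\cc^1$ with
$\phi_S$, the pair $(G_0,M_0)$ has type $(\lambda,\mu)$.

\subsection{The invariant torus}
The maps $G_\e$ are $C^r$ diffeomorphisms, and $r\geq k$. By
Lemma~\ref{lem:strobo} and Theorem~\ref{thm:reg}, for small $\e>0$ there is a
$C^k$ torus $M_\e=\iota_\e(M_0)$ with $G_\e(M_\e)=M_\e$, where $\iota_\e$ tends
to the inclusion in the $C^1$ topology.

The pair $(G_\e,M_\e)$ also has type $(\lambda,\mu)$ for small $\e$. Otherwise,
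one of the three bounds in Definition~\ref{def:type} would fail for
$DG_{\e_j}(p_j)$ or its inverse, with $\e_j\to0$ and $p_j\in M_{\e_j}$, and we
could assume $p_j\to p\in M_0$. But $DG_{\e_j}(p_j)\to DG_0(p)$, and the tangent
spaces of $M_{\e_j}$ at $p_j$ and $G_{\e_j}(p_j)$ converge to those of $M_0$ at
$p$ and $G_0(p)$. The same strict bound would thus fail for $(G_0,M_0)$.

Since $G_\e=\Phi^\e_{L_\e}$, Lemma~\ref{lem:flow} shows that
$\cT_\e^{d+1}:=M_\e$ is an attracting $r_H$-normally hyperbolic invariant torus
of \eqref{eq:ext}. It satisfies \ref{i1} and \ref{i5} by construction.

\subsection{Parametrizing the torus and finishing the proof}
Write
\[
  \iota_\e(\tau,A(\theta))=\big(u_\e(\tau,\theta),v_\e(\tau,\theta)\big)
  \in\cc^1\times\R^n,\qquad
  \psi_\e(\tau,\theta)=\big(u_\e(\tau,\theta),\theta\big).
\]
The self-maps $\psi_\e$ of the compact manifold $\cc^1\times\mathbb{T}^d$ tend to
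the identity in $C^1$. Hence they are diffeomorphisms for small $\e$, and their
inverses tend to the identity in $C^1$ as well. Let $\cF_\e$ be the lift of
$v_\e\circ\psi_\e^{-1}$ to $\R\times\R^d$. It satisfies \ref{i3} and \ref{i4},
and \ref{i2} follows from $u_\e\circ\psi_\e^{-1}(\tau,\theta)=\tau$.

Lastly, \ref{H2} provides a continuous normal frame along $M_0$. Project the
frame at $p$ orthogonally onto the normal space of $M_\e$ at $\iota_\e(p)$. These
normal spaces converge uniformly to those of $M_0$, so the result is a frame for
small $\e$. Thus $\cT_\e^{d+1}$ has trivial normal bundle. \qed

\section{Proof of Theorem~\ref{thm:reg} for tori}\label{sec:graph}

We prove Theorem~\ref{thm:reg} when $M_0=E(Z)$, where $Z=\R^q/\Z^q$, the map $E$
is a $C^2$ embedding, and the normal bundle is trivial, of rank $m$. This covers
its use in Section~\ref{sec:proofA}. The method is Hadamard's graph transform,
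combined with the fiber contraction idea of Hirsch and Pugh \cite{HP}. We use
freely that smooth maps are dense, and that embeddings and diffeomorphisms of
compact manifolds are open, in the $C^1$ topology \cite[Chapter 2]{Hirsch}.

\subsection{Change of coordinates}
Choose a $C^1$ orthonormal frame $Q(z):\R^m\to N_{E(z)}$. Then
$P_0(z,y)=E(z)+Q(z)y$ is a $C^1$ diffeomorphism between neighborhoods of
$Z\times\{0\}$ and $M_0$. We measure vectors and distances on $Z$ in the metric
induced by $E$, so that each $DP_0(z,0)$ is an isometry.

Since $P_0$ need not be $C^k$, choose $C^\infty$ embeddings $P_\e$ that converge
to it in $C^1$ on a compact neighborhood of $Z\times\{0\}$. For small $\e>0$, the
maps
\[
  \big(a(z,y),b(z,y)\big):=P_\e^{-1}\circ G_\e\circ P_\e(z,y)\in Z\times\R^m
\]
are defined and $C^k$ on a fixed smaller neighborhood, where they converge in
$C^1$ to the corresponding map for $\e=0$. We omit $\e$ from the notation and
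write partial derivatives as subscripts. At $\e=0$ and $y=0$, the hypothesis
says that $a(\cdot,0)$ is a diffeomorphism of $Z$ and that
\[
  b=0,\qquad b_z=0,\qquad\|b_y\|<\lambda,\qquad\|a_z^{-1}\|<\mu.
\]

For $0<\rho\leq\kappa$, let $\Sigma$ be the set of $C^k$ maps $\sigma:Z\to\R^m$
with $\|\sigma\|\leq\rho$ and $\|D\sigma\|\leq\kappa$, and put
$g_\sigma(z)=a(z,\sigma(z))$. Choose first $\kappa$, then $\rho$, and then $\e$
sufficiently small. Since $\lambda\mu<1$, continuity gives the following, with
supremum norms over $Z\times\{\|y\|\leq\rho\}$:
\begin{enumerate}[label=$(C_\arabic*)$]
\item\label{C1} $g_\sigma$ is a diffeomorphism of $Z$ for every
$\sigma\in\Sigma$, and $\|(a_z+a_y\xi)^{-1}\|\leq\mu$ for every linear map
$\xi:T_zZ\to\R^m$ with $\|\xi\|\leq\kappa$;
\item\label{C2} $\|b_y\|+\kappa\|a_y\|\leq\lambda$;
\item\label{C3} $\|b_z\|\leq(\mu^{-1}-\lambda)\kappa$ and
$\|b(\cdot,0)\|\leq(1-\lambda)\rho$.
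\end{enumerate}

\subsection{The invariant graph}
By \ref{C1}, the map $(a,b)$ carries the graph of $\sigma\in\Sigma$ onto the
graph of the $C^k$ map $\Gamma\sigma$ defined by
\begin{equation}\label{eq:gamma}
  \Gamma\sigma(g_\sigma(z))=b(z,\sigma(z)).
\end{equation}
We have $\|\Gamma\sigma\|\leq(1-\lambda)\rho+\lambda\rho=\rho$ and
$\|D(\Gamma\sigma)\|\leq(\|b_z\|+\lambda\kappa)\mu\leq\kappa$, so
$\Gamma(\Sigma)\subset\Sigma$. For $\sigma,\tilde\sigma\in\Sigma$, condition
\ref{C2} gives
\begin{align*}
  \|\Gamma\sigma(g_\sigma(z))-\Gamma\tilde\sigma(g_\sigma(z))\|
  &\leq\|b(z,\sigma(z))-b(z,\tilde\sigma(z))\|
     +\kappa\dist(g_{\tilde\sigma}(z),g_\sigma(z))\\
  &\leq\lambda\|\sigma-\tilde\sigma\|.
\end{align*}
Hence $\sigma_j:=\Gamma^j0$ converges uniformly to a continuous map $\sigma_*$,
and $g_j:=g_{\sigma_j}$ converges uniformly to
$g:=a(\cdot,\sigma_*(\cdot))$. Each $g_j^{-1}$ is $\mu$-Lipschitz and $Z$ is
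compact, so $g$ is a homeomorphism and $g_j^{-1}\to g^{-1}$ uniformly.

\subsection{Regularity of $\sigma_*$}
We show by induction that $D^i\sigma_j$, computed in the angular coordinates of
$Z$, converges uniformly for every $i\leq k$. Let $1\leq i\leq k$ and assume this
for all lower orders. Differentiating \eqref{eq:gamma} $i$ times gives
\begin{equation}\label{eq:jet}
  D^i\sigma_{j+1}(g_j(z))
  =R_i\big(z,\sigma_j(z),D\sigma_j(z),\dots,D^i\sigma_j(z)\big),
\end{equation}
where $R_i(z,y,\xi_1,\dots,\xi_i)$ does not depend on $j$ and is continuous on
the set where $\|y\|\leq\rho$ and $\|\xi_1\|\leq\kappa$.

Put $W=(a_z+a_y\xi_1)^{-1}$. Then $R_1=(b_z+b_y\xi_1)W$ has norm at most
$\kappa$, and, for fixed $(z,y)$,
\[
  R_1(\xi_1)-R_1(\tilde\xi_1)
  =\big(b_y-R_1(\tilde\xi_1)\,a_y\big)(\xi_1-\tilde\xi_1)\,W.
\]
For $i\geq2$, the derivative $D^i\sigma$ enters the $i$-th derivative of
\eqref{eq:gamma} only through $D(\Gamma\sigma)\,a_yD^i\sigma$ on the left and
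$b_yD^i\sigma$ on the right. Therefore
\[
  R_i=(b_y-R_1a_y)\,\xi_i[W\,\cdot\,,\dots,W\,\cdot\,]
  +(\text{terms independent of }\xi_i).
\]
In both cases, \ref{C1} and \ref{C2} show that $R_i$ is Lipschitz in its last
argument with constant $\lambda\mu^i<1$. The lower derivatives being bounded, we
get $\|D^i\sigma_{j+1}\|\leq\lambda\mu^i\|D^i\sigma_j\|+C$ with $C$ independent
of $j$. So the sequence $D^i\sigma_j$ is uniformly bounded.

Let $\Lambda(z)$ be the set of all limits of sequences
$D^i\sigma_{j_\nu}(z_\nu)$ with $j_\nu\to\infty$ and $z_\nu\to z$. If
$w_\nu\to g(z)$, then $g_{j_\nu}^{-1}(w_\nu)\to z$. Passing to subsequences in
\eqref{eq:jet}, we thus obtain
\[
  \Lambda(g(z))\subset
  R_i\big(z,\sigma_*(z),\dots,D^{i-1}\sigma_*(z),\Lambda(z)\big).
\]
As $g$ is onto, the finite number $\omega=\sup_z\diam\Lambda(z)$ satisfies
$\omega\leq\lambda\mu^i\omega$, and so $\omega=0$. If $D^i\sigma_j$ were not
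uniformly Cauchy, boundedness and compactness of $Z$ would produce two distinct
points in some $\Lambda(z)$. This completes the induction.

It follows that $\sigma_*\in\Sigma$ and $\Gamma\sigma_*=\sigma_*$. Hence
$\iota_\e(E(z)):=P_\e(z,\sigma_*(z))$ defines an embedding whose image is a $C^k$
submanifold mapped onto itself by $G_\e$. For a given $\e$, the sequence
$\Gamma^j0$ does not depend on $\kappa$ or $\rho$, and these can be taken
arbitrarily small as $\e\to0^+$. Therefore $\|\sigma_*\|_{C^1}\to0$, and
$\iota_\e$ converges in $C^1$ to the inclusion of $M_0$. \qed

\begin{thebibliography}{99}

\bibitem{BB} P.~Berger and A.~Bounemoura.
A geometrical proof of the persistence of normally hyperbolic submanifolds.
\emph{Dyn. Syst.}, 28:567--581, 2013. arXiv:1109.3280.

\bibitem{CL} C.~Chicone and W.~Liu.
On the continuation of an invariant torus in a family with rapid oscillations.
\emph{SIAM J. Math. Anal.}, 31(2):386--415, 2000.

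\bibitem{Eld} J.~Eldering.
\emph{Normally Hyperbolic Invariant Manifolds: The Noncompact Case}.
Atlantis Press, 2013.

\bibitem{Fen} N.~Fenichel.
Persistence and smoothness of invariant manifolds for flows.
\emph{Indiana Univ. Math. J.}, 21:193--226, 1971.

\bibitem{Henry} D.~Henry.
\emph{Geometric Theory of Semilinear Parabolic Equations}.
Lecture Notes in Math. 840. Springer, 1981.

\bibitem{Hirsch} M.~W. Hirsch.
\emph{Differential Topology}. Springer, 1976.

\bibitem{HP} M.~W. Hirsch and C.~C. Pugh.
Stable manifolds and hyperbolic sets.
In \emph{Global Analysis}, Proc. Sympos. Pure Math. 14, pages 133--163.
Amer. Math. Soc., 1970.

\bibitem{HPS} M.~W. Hirsch, C.~C. Pugh, and M.~Shub.
\emph{Invariant Manifolds}. Lecture Notes in Math. 583. Springer, 1977.

\bibitem{Kop} N.~Kopell.
Invariant manifolds and the initialization problem for some atmospheric equations.
\emph{Phys. D}, 14:203--215, 1985.

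\bibitem{Li} M.-C. Li.
Structural stability of flows under numerics.
\emph{J. Differential Equations}, 141:1--12, 1997.

\bibitem{NP} D.~D. Novaes and P.~C.~C.~R. Pereira.
Weakly normally hyperbolic invariant tori: persistence and an averaging principle.
arXiv:2608.00812, 2026.

\bibitem{PNC} P.~C.~C.~R. Pereira, D.~D. Novaes, and M.~R. C\^andido.
A mechanism for detecting normally hyperbolic invariant tori in differential
equations. \emph{J. Math. Pures Appl.}, 177:1--45, 2023.

\bibitem{SVM} J.~A. Sanders, F.~Verhulst, and J.~Murdock.
\emph{Averaging Methods in Nonlinear Dynamical Systems}.
Springer, second edition, 2007.

\bibitem{Yang} D.~G. Yang.
An invariant manifold theory for ODEs and its applications.
arXiv:0909.1103, 2009.

\end{thebibliography}

\end{document}
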